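# Anonymous Conferencing in Quantum Networks without Bounded Storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anonymous conference key agreement (ACKA) gives a hidden group of network users a common secret key. The efficient, noise-tolerant protocols of Grasselli et al. use Greenberger–Horne–Zeilinger (GHZ) states and assume that even dishonest users lack long-lived quantum memories. Their authors suggested that this assumption may be unavoidable. Here we remove it, keeping the same hardware and noise threshold and a rate per delivered GHZ state that does not decay with the number of users. The same holds for the fully anonymous task, where we also hide the receivers from dishonest receivers. If the untrusted server has a quantum memory, we further obtain strong anonymity at the full rate of non-anonymous conference key agreement. In all our protocols, honest users only measure single qubits on arrival. We prove security against general attacks in the finite-key regime.

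## I. INTRODUCTION

In ACKA, one of $n$ users, the sender Alice, chooses a set of receivers and establishes a secret key with them. The identities of these participants must stay hidden from everybody else. In the fully anonymous task (fully-ACKA), a receiver should not learn who the other participants are either.

Grasselli et al. [1] defined security for both tasks and solved them with noisy GHZ states from an untrusted server. Let
$$r=1-h(Q_X)-h(Q_Z),$$
where $h$ is the binary entropy, $Q_X$ is the error rate of the joint $X$ parity, and $Q_Z$ is the largest pairwise error rate in the $Z$ basis. Their ACKA protocol yields $r$ key bits per delivered GHZ state. Their solution has three limitations.

1. **Bounded storage.** A non-participant who stores its qubits until the test rounds are revealed can pass the test and learn the key. Citing the impossibility of bit commitment, Ref. [1] suggests that efficient, noise-tolerant protocols may not exist without a storage bound.
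2. **Rate.** Their fully-ACKA protocol corrects errors over Bell pairs. At fixed $Q_Z>0$ its rate decays as $1/n$, even without loss.
3. **Weak anonymity.** That protocol protects identities from receivers only if these are honest-but-curious and the setup is symmetric. The strongly anonymous alternative in [1] uses Bell pairs and has a rate of order $1/n^2$.

Theorem 1 removes the first two limitations on the same hardware. It gives at least $r^2/(r+h(Q_Z))$ key bits per GHZ state for ACKA and $r^2/(r+2h(Q_Z))$ for fully-ACKA. Theorem 2 removes all three at rate $r$, provided the honest server can store and process its own share of the GHZ states. The server remains untrusted.

### A. Security assumptions

We use the resources of [1]: authenticated broadcast, pairwise secret keys from quantum key distribution, private randomness, and public randomness that the adversary can neither predict nor influence. Pre-shared conference keys are not needed.

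Honest users have trusted devices that measure a qubit in the $X$ or $Z$ basis, with basis-independent detection. A round is repeated with the same settings until all users report a detection.

The adversary consists of the eavesdropper, the server, and any fixed set $\mathcal C$ of users not containing Alice. It has unlimited quantum memory and computing power, and it may speak last in every step. An honest-but-curious user is a member of $\mathcal C$ who follows the protocol. The remaining users form the set $\mathcal H$.

Roles are assigned by the identity designation (ID) sub-protocol of [1], which is classical and needs no storage assumption. We analyse the run after a successful ID. The error of ID adds to the errors below.

### B. Relation to previous works

Public $X$ outcomes from non-participants, mimicked by random bits from participants, appear in [2]. The source verification used there consumes almost all states and does not tolerate noise. The linear-network protocol of [3] keeps its test rounds secret, but it assumes that non-participants do not collude, and biased noise can expose its participants. Webb et al. [4] implemented the protocols of [1] with six users. They found asymptotic rates of 0.235 for ACKA and 0.0075 for fully-ACKA, which shows the cost of the second limitation. Ref. [5] treats device-independent anonymous communication, a different task. To our knowledge, no earlier protocol has the guarantees of Theorem 1 or Theorem 2.

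Several of our ingredients are known:

- The classical sub-protocols come from [6–8].
- Computing parities with GHZ states goes back to [9,10]. Our noise-tolerant version adapts the coding methods of [11,12].
- The sampling arguments follow [13], and the list-size bound follows [14].
- The test of the server in Protocol 2 resembles certified deletion [15].

## II. RESULTS

### A. Security definitions

Let $a$ be Alice, $\mathcal R$ the receivers, and $\mathcal P=\{a\}\cup\mathcal R$. Let $K$ be Alice's output, with $K=\emptyset$ on abort, and let $E$ be the adversary's final system. We write $\|\cdot\|$ for half the trace norm and $\tau$ for a uniform state.

**Definition 1.** The following conditions are required for every $\mathcal C$ and every adversarial strategy. A protocol is

- *$\varepsilon$-correct* if all honest participants output $K$, except with probability $\varepsilon$;
- *$\varepsilon$-secret* if, whenever $\mathcal C\cap\mathcal P=\emptyset$,
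$$\Pr[K\neq\emptyset]\;\big\|\rho_{KE|K\neq\emptyset}-\tau_K\otimes\rho_{E|K\neq\emptyset}\big\|\le\varepsilon .$$

It satisfies the anonymity condition

- **(A1)** if one state is $\varepsilon$-close to $\rho_{KE}$ for all $(a,\mathcal R)$ with $\mathcal C\cap\mathcal P=\emptyset$;
- **(A2)** if $\rho_{KE}$ is $\varepsilon$-close to a state that depends on the roles only through $a$ and $\mathcal R\cap\mathcal C$;
- **(A3)** if $\rho_{KE}$ is $\varepsilon$-close to a state that depends on the roles only through $\mathcal R\cap\mathcal C$.

Correctness and secrecy together give the CKA-security of [1]. Conditions (A1) and (A3) are the ACKA and strong fully-ACKA anonymity of Definition 1 in [1]. We include $K$ in the state, so a later disclosure of the key reveals no identity. Condition (A2) hides the identities and the number of the other receivers, even from dishonest receivers.

A strategy is *symmetric* if it is unchanged when the qubits sent to any two honest users are exchanged in every round. The weak anonymity of [1] follows from (A1) together with (A3) for symmetric strategies.

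### B. ACKA and fully-ACKA protocols

To defeat a user with a quantum memory, Alice must obtain its $X$ outcomes for all rounds before it learns which rounds are tested. Announcing them publicly is unsafe. The source could replace a few qubits by $X$ eigenstates and recognise the participants, who measured $Z$ and cannot reproduce the outcomes.

We therefore split each report in two. The longer part, about $1-h(Q_Z)$ bits per round, is a linear function of the outcomes. After a $Z$-basis test we can prove that it is uniform, so it can be public and participants can imitate it. Only the remaining $h(Q_Z)$ bits per round need protection.

All strings and matrices are binary, and addition is modulo two. Fix thresholds $Q_X,Q_Z$, a slack $\gamma>0$ with $Q_X+\gamma\le\frac12$ and $Q_Z+\gamma\le\frac12$, a sampling probability $p$, and a positive integer $\lambda$. For a block of $L$ rounds, ignoring the rounding of $pL$, set
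$$s_X=\lceil Lh(Q_X+\gamma)\rceil+\lambda,\qquad s_Z=\lceil Lh(Q_Z+\gamma)\rceil+\lambda,$$
$$N=(1-2np)L,\qquad k=N-s_Z,\qquad \delta=e^{-p^2\gamma^2L}+2^{-\lambda}.$$
Let $B_X$ and $B_Z$ be the sets of $L$-bit strings of weight at most $(Q_X+\gamma)L$ and $(Q_Z+\gamma)L$, respectively.

We use three sub-protocols, given in Appendix B.

- *Parity* publishes the sum of the users' inputs. It runs on pairwise keys or on GHZ states.
- *Send* carries a short private message from Alice to each user, without revealing who she is.
- *Collect* does the same in the opposite direction.

Messages are padded to fixed public lengths. A user who is sent "abort" announces it. After any announced abort, everybody outputs $\emptyset$.

**Verify** (one block of $L$ rounds)

1. Each user $t$ privately forms a set $S_t$ by including each round independently with probability $p$. It measures $Z$ in these rounds. The calling protocol fixes the basis in the other rounds.
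2. After the last round, the public randomness picks a uniform $s_Z\times L$ matrix $H$.
3. Alice collects the *samples*, that is, each $S_t$ with its outcomes. She sends "abort" to all users if some sample is malformed or has $|S_t|>2pL$. She also does so if two users disagree in more than $p^2Q_ZL$ rounds of $S_t\cap S_{t'}$. Otherwise she sends everyone the set $J$ of the first $N$ rounds outside all the $S_t$.
4. The public randomness picks $M$ uniformly among the $k\times L$ matrices of rank $k$ that vanish outside the columns $J$ and satisfy $HM^{\mathsf T}=0$.

Such an $M$ exists because $k=N-s_Z$. We write $x_t$ for the $X$ outcomes of user $t$ in $J$, padded with zeros to length $L$.

**Protocol 1** (ACKA and fully-ACKA)

1. The users run ID.
2. Alice draws a test set $T$ by including each round independently with probability $p$, conditioned on $|T|\le2pL$. She sends $T$ to the participants and a dummy message to the others.
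3. The users run Verify. Outside their samples, non-participants measure $X$, while participants measure $X$ in $T$ and $Z$ elsewhere. The raw key $w_t$ of a participant consists of its outcomes in $J\setminus T$, padded with zeros to length $L$.
4. By a fixed rule, $M$ is completed with $s_Z$ rows $M'$ to a matrix $G=(M;M')$ that is invertible on strings supported in $J$.
   - Non-participants broadcast $y_t=Mx_t$. Participants broadcast a uniform $y_t$.
   - The users run Parity. Non-participants input $M'x_t$, receivers input $0$, and Alice inputs a uniform string $\kappa$.
   - From the output $o$, Alice finds the string $c$ supported in $J$ with $Gc=\big(\sum_{t\notin\mathcal P}y_t,\;o+\kappa\big)$.
5. Alice collects reports. Participants report their outcomes in $T\cap J$, and the others report zeros. She adds the participants' reports to $c|_{T\cap J}$. She sends everyone "abort" if the result has more than $pQ_XL$ ones, and "continue" otherwise.
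6. The public randomness picks uniform matrices $H'$ of size $s_Z\times L$ and $F$ of size $\ell\times L$.
   - *ACKA:* Alice broadcasts $H'w_a$, and all other users broadcast uniform strings.
   - *Fully-ACKA:* Alice inputs $H'w_a$ to Parity, and the others input $0$. She sends everyone "abort" if the output differs from her input, and "continue" otherwise.
7. Alice outputs $Fw_a$. Each receiver applies $F$ to the string closest to its raw key that has Alice's syndrome.

**Theorem 1.** Let $\ell=k-s_X-2pL>0$. Protocol 1 is $\varepsilon$-correct and $\varepsilon$-secret and satisfies (A1), with
$$\varepsilon=24\sqrt{n\delta}.$$
With the same $\varepsilon$, its fully-ACKA version also satisfies (A2), and it satisfies (A3) for symmetric strategies. If Parity is run on a block of $L'<L$ GHZ states, $\delta$ is evaluated at $L'$.

Protocol 1 does not satisfy (A3) in general. A receiver who controls the source can plant bit flips on one user and look for them in Alice's raw key. Our second protocol avoids this because the server supplies the syndrome, so Alice announces nothing about her raw key.

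The honest server, labelled $0$, now prepares $(n+1)$-qubit GHZ states and stores one qubit of each. It measures the parities $Hz_0$ of its qubits in the $Z$ basis and later the parities $Mx_0$ in the $X$ basis. These two measurements commute, since $HM^{\mathsf T}=0$.

**Protocol 2** (fully-ACKA with a server that has a quantum memory)

1. The users run ID.
2. Among $b$ blocks, Alice draws a set $T$ of test blocks by including each independently with probability $p$, conditioned on $|T|\le2pb$. The other blocks are key blocks. She sends $T$ to the participants and a dummy message to the others.
3. For each block, the users run Verify. Outside the samples, participants measure $Z$ in key blocks, and all other measurements are in $X$.
   - After $H$ is drawn and before the samples are collected, the server broadcasts $\sigma=Hz_0$.
   - Alice sends all the samples to everyone, together with $J$.
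   - After $M$ is drawn, the server and the non-participants broadcast $y_t=Mx_t$. Participants broadcast a uniform $y_t$.
4. Alice collects reports. Participants report $Mx_t$ for every test block, and the others report zeros. In each test block she adds the participants' reports to $y_0+\sum_{t\notin\mathcal P}y_t$. She sends everyone "continue" if every result lies in that block's set $MB_X$, and "abort" otherwise.
5. In each key block, participant $t$ has $L$ outcomes $z_t$. It computes the list $\mathcal L_t$ of strings $u$ such that
   - $Hu=\sigma$ and $u+z_t\in B_Z$, and
   - $u$ disagrees with each user's sample in at most $pQ_ZL$ rounds.

   If any of its lists does not have exactly one element, it silently outputs $\emptyset$.
6. Otherwise it concatenates these elements, with zeros for the test blocks, and applies a public uniform $\ell\times bL$ matrix $F$ drawn at this point.

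**Theorem 2.** Let
$$\ell=\big\lfloor b\,[(1-2p-\gamma)k-Lh(Q_X+\gamma)-1]\big\rfloor-\lambda>0 .$$
Protocol 2 is $\varepsilon$-correct and $\varepsilon$-secret and satisfies (A3), with
$$\varepsilon=11b\sqrt{n\delta}+bn^2\,2^{\lceil L/\lambda\rceil}e^{-p\gamma^2L}+3e^{-p\gamma b/2}.$$

The theorems are proved in Appendices C and D.

### C. Performance comparison

We use the star network of [1], where each link has transmittance $\eta$. One network use carries one GHZ state or $\lfloor n/2\rfloor$ Bell pairs. Let $r_b>0$ be the secret fraction of the Bell pairs, and assume $r>0$.

One bit of Parity costs $\nu_b$ network uses with pairwise keys, and $\nu$ with the cheaper of the two implementations:
$$\nu_b=\frac{\binom n2}{\lfloor n/2\rfloor\eta^2r_b},\qquad \nu=\min\Big\{\nu_b,\frac1{\eta^nr}\Big\}.$$

Appendix E shows that an honest source with independent, identically distributed rounds gives the following asymptotic rates per network use:
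$$R_{\rm ACKA}=\frac{r}{\eta^{-n}+h(Q_Z)\,\nu}\ \ge\ \frac{\eta^nr^2}{r+h(Q_Z)},\tag{1}$$
$$R_{\rm fully}=\frac{r}{\eta^{-n}+2h(Q_Z)\,\nu}\ \ge\ \frac{\eta^nr^2}{r+2h(Q_Z)},\tag{2}$$
$$R_{\rm server}=\eta^nr.\tag{3}$$
In Eq. (3), the error rates include the server's qubit, and the server's later operations are taken to be error-free. All three rates are positive whenever $r>0$, which is the noise threshold of [1].

The fully-ACKA rate of [1] equals $r/(\eta^{-n}+2h(Q_Z)\nu_b)$. Since $\nu\le\nu_b$, Eq. (2) is never smaller. (Here $\nu_b$ uses one key bit per pair of users instead of the two in [1], a saving that could also be made there.) Without loss and at fixed nonzero error rates, Eq. (2) is larger by a factor of order $n$.

The table evaluates the closed formulas at $\eta=1$, with all error rates equal to 2%.

| Protocol | Needs storage bound | Anonymity | Scaling in $n$ | Rate at $n=20$ |
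|---|---|---|---|---|
| ACKA [1] | yes | (A1) | $1$ | 0.717 |
| Bell-pair ACKA [1] | no | (A1) | $1/n$ | 0.019 |
| **Protocol 1, ACKA** | no | (A1) | $1$ | **0.599** |
| Fully-ACKA [1] | yes | weak | $1/n$ | 0.084 |
| **Protocol 1, fully-ACKA** | no | weak and (A2) | $1$ | **0.514** |
| Bell-pair fully-ACKA [1] | no | (A3) | $1/n^2$ | 0.001 |
| **Protocol 2** (server memory) | no | (A3) | $1$ | **0.717** |

## III. DISCUSSION

Bounded storage is not needed for efficient, noise-tolerant anonymous conferencing with an untrusted source. The impossibility of bit commitment does not apply, because a non-participant need not hide its outcomes from Alice. She already knows its role. The outcomes must be hidden only from the other users, and the $Z$-basis test does most of that without consuming key.

The results have limits. With a memoryless server, our ACKA rate is below the bounded-storage rate of [1], by a factor that can reach $r/(r+h(Q_Z))$. The loss factor $\eta^n$ remains. We have not optimised the finite-size terms and claim no advantage at small block lengths. We use random linear codes and give no efficient decoder. As in [1], we do not prove a composition theorem.

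Two questions remain open. The first is whether a memoryless server allows the full ACKA rate $r$ without a storage bound. The second is whether it allows (A3) at a rate per GHZ state that does not decay with $n$. For the latter, we know only the rate $1/(n\nu)$, obtained by sending the key itself with Send over the cheaper Parity.

## APPENDIX A: NOTATION AND TOOLS

We write $X_t^v$ for the product of $X$ operators on the qubits of user $t$ in the support of $v$, and likewise $Z_t^v$. States conditioned on not aborting are sub-normalised. We assume $n\delta\le1$, since the theorems are otherwise trivial. We use three standard facts.

**(F1) Chernoff bound.** Suppose a string has more than $(Q+\gamma)L$ ones, where $Q+\gamma\le\frac12$, and each position is sampled independently with probability $q$. Then the sample contains at most $qQL$ ones with probability at most $e^{-q\gamma^2L}$.

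**(F2) Gentle measurement [16].** If $\Pi$ is a projector and $\mathrm{Tr}[(1-\Pi)\rho]\le\mu$, then $\|\rho-\Pi\rho\Pi\|\le\sqrt\mu$. Hence, if some output is $\varepsilon'$-close to uniform and independent of the rest on input $\Pi\rho\Pi$, it is $(\varepsilon'+2\sqrt\mu)$-close on input $\rho$.

**(F3) Random syndromes.** We have $|B_Z|\le2^{s_Z-\lambda}$ and $|B_X|\le2^{s_X-\lambda}$. So for fixed $e\in B_Z$ and uniform $H$, another element of $B_Z$ has syndrome $He$ with probability at most $2^{-\lambda}$.

Conditioning the test set on its size at most doubles any probability, by Markov's inequality.

**Lemma 1.** Let $\rho_{AE}$ be a state in which the $q$ qubits $A$ are supported on at most $2^d$ vectors of the $X$ basis. Measure $A$ in the $Z$ basis, apply an injective map, and multiply by a public uniform matrix with $\ell$ rows. The result is within $\frac12 2^{(\ell+d-q)/2}\,\mathrm{Tr}\rho$ of being uniform and independent of $E$ and the matrix.

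*Proof.* Let $P_x$ be the projectors on those basis vectors. The pinching inequality gives $\rho\le2^d\sum_xP_x\rho P_x$. Hence $\langle z|\rho|z\rangle\le2^{d-q}\rho_E$ for every $z$, so the outcome has min-entropy at least $q-d$ given $E$. The map to the output is two-universal. By the leftover hash lemma [17], two-universal hashing of min-entropy $q-d$ to $\ell$ bits has the stated error. ∎

## APPENDIX B: SUB-PROTOCOLS

### 1. Parity, Send and Collect

In **Parity** with pairwise keys [6], user $t$ broadcasts its input $v_t$ plus all the keys it shares with other users. The output $o$ is the sum of the broadcasts. Given the adversary's keys, the honest broadcasts are uniform subject to their sum.

We call a process an *ideal Parity* if it does not depend on the roles, uses the honest inputs only through $\Sigma=\sum_{t\in\mathcal H}v_t$, and ends with an abort or a public output $o$. The adversary may be able to choose the offset $o+\Sigma$. Parity with pairwise keys is ideal.

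**Send** follows [7]. It uses a randomised encoding $\mathrm{Enc}$ that adds $O(\lambda+\log q)$ bits to a $q$-bit message. For every message, the encoding detects any fixed nonzero additive offset, except with probability $2^{-\lambda}$ [8].

For each user $t$, including Alice herself, the users run Parity with pairwise keys. Alice contributes $\mathrm{Enc}(\mu_t)$, where $\mu_t$ is her message to $t$. User $t$ contributes a uniform string $\kappa_t$. It decodes $o+\kappa_t$ and announces an abort if decoding fails.

**Lemma 2.** Each use of Send is within $n2^{-\lambda}$ of the following *ideal link*, which does not depend on who Alice is. The adversary learns only the messages addressed to $\mathcal C$. For each honest user, it chooses whether that user receives its message unchanged or announces an abort.

*Proof.* For $t\in\mathcal C$ we have $\Sigma=\mathrm{Enc}(\mu_t)$. For honest $t$, the sum $\Sigma$ is uniform and independent of $\mathrm{Enc}(\mu_t)$. The offset is therefore independent of the randomness of the encoding. A zero offset leaves the message intact, and any other offset is detected except with probability $2^{-\lambda}$. ∎

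In **Collect**, Alice sends a fresh one-time pad to each user, who then broadcasts its message encrypted with that pad. With ideal links, the honest broadcasts are uniform and independent of the messages. Alice receives the honest messages unchanged.

### 2. The masking property of Verify

**Lemma 3.** Consider a run of Verify with ideal links. Let $a$ be an honest user, and let $U\subseteq\mathcal H\setminus\{a\}$ consist of users who measure $X$ throughout $J$. Let $T'\subseteq J$ be a set of rounds in which all honest users measure $X$. Define
$$Y=(Mx_t)_{t\in U},\qquad \xi=\sum_{t\in\mathcal H}x_t|_{T'},$$
and let $\zeta$ be the list of all $Z$ outcomes of $a$. Let $W$ contain everything except the honest users' unsampled qubits and outcomes in this block. Then, on the event that Verify does not abort,
$$\|\rho_{Y\xi\zeta W}-\tau_Y\otimes\rho_{\xi\zeta W}\|\le2\sqrt{n\delta}.$$

*Proof.* Nothing in Verify depends on the unsampled outcomes, so we postpone those measurements. Sampled qubits are kept in their post-measurement states. Let $\rho$ be the state after step 4.

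Let $D_H$ be the set of those $e\in B_Z$ that share their syndrome with no other element of $B_Z$. Let $\Pi$, controlled on $H$, project on the $Z$-basis vectors with
$$z_t+z_a\in D_H\quad\text{for all }t\in\mathcal H\setminus\{a\}.$$

*The weight outside $\Pi$ is small.* The projector $\Pi$ is diagonal in the $Z$ basis. We may therefore compute $\mathrm{Tr}[(1-\Pi)\rho]$ as if all honest qubits had been measured in $Z$ on arrival. Then $e=z_t+z_a$ is independent of $S_t$, $S_a$ and $H$. If $e\notin B_Z$, the test passes with probability at most $e^{-p^2\gamma^2L}$, by (F1) with $q=p^2$. If $e\in B_Z$, then $e\notin D_H$ with probability at most $2^{-\lambda}$, by (F3). A union bound over $t$ gives $\mathrm{Tr}[(1-\Pi)\rho]\le n\delta$.

*Inside $\Pi$, the string $Y$ is exactly uniform.* Fix the classical data. Since $M$ has full rank, the nontrivial characters of $Y$ are the observables
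$$V=\prod_{t\in U}X_t^{v_t},$$
with all $v_t$ in the row space of $M$ and not all zero. Choose $t$ with $v_t\ne0$. The operator $V$ shifts $z_t+z_a$ by $v_t$, and $Hv_t=0$. Two distinct strings with the same syndrome cannot both lie in $D_H$. Hence $\Pi V\Pi=0$.

Let $P$ project on a value of $(\xi,\zeta)$. It is a function of the operators $\prod_{t\in\mathcal H}X_{t,i}$ for $i\in T'$ and of operators $Z_{a,i}$ with $i\notin T'$. These commute with each other, with $V$, and with every $Z_{t,i}Z_{a,i}$. So $P$ commutes with $V$ and $\Pi$. Tracing over the honest qubits gives
$$\mathrm{Tr}_{\mathcal H}[PV\,\Pi\rho\Pi]=\mathrm{Tr}_{\mathcal H}[P\,\Pi V\Pi\,\rho]=0 .$$
All nontrivial Fourier coefficients of $Y$ vanish as operators on $W$, for each value of $(\xi,\zeta)$. Thus $Y$ is uniform and independent of $(\xi,\zeta,W)$ in $\Pi\rho\Pi$. The claim follows from (F2). ∎

### 3. Parity from GHZ states

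**GHZ-Parity** takes inputs $v_t$ of $k-s_X$ bits.

1. The users run Verify on a fresh block, measuring $X$ outside their samples. Write $M=(M_1;M_2)$, where $M_1$ has $s_X$ rows.
2. User $t$ broadcasts $Mx_t+(0,v_t)$. Let $(\alpha,\beta)$ be the sum of all broadcasts.
3. The output is $\beta+M_2e$, where $e$ is the first string of minimum weight that is supported in $J$ and satisfies $M_1e=\alpha$.

**Lemma 4.** With ideal links, GHZ-Parity is within $2\sqrt{n\delta}$ of an ideal Parity that treats the qubits of the honest users symmetrically.

*Proof.* Fix an honest user $a$ and apply Lemma 3 with $U=\mathcal H\setminus\{a\}$ and $T'=J$. The inputs are part of $W$. The broadcast of $a$ equals $M\xi+(0,\Sigma)$ plus the broadcasts of $U$. Once $Y$ is replaced by a uniform string, the broadcasts of $U$ are uniform and independent of the inputs. The honest broadcasts are then uniform subject to having sum $M\xi+(0,\Sigma)$, which is a process of the required form. ∎

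## APPENDIX C: SECURITY PROOF OF PROTOCOL 1

The protocol uses Send at most ten times, counting the uses inside Collect, Verify and GHZ-Parity. We replace all of them by ideal links. By Lemma 2, this costs at most $10\sqrt{n\delta}$ in the correctness and anonymity conditions. It costs twice that in the secrecy condition, where the state appears twice.

### 1. Correctness

Aborts are public. In a run without abort, every honest receiver $t$ obtains $H'w_a$.

Consider the event that Verify accepts and $w_t+w_a\notin B_Z$. It involves only $Z$ outcomes, so we may bound it as if all honest qubits were measured in $Z$. The weight of $w_t+w_a$ is at most that of $z_t+z_a$. By (F1), the event has probability at most $e^{-p^2\gamma^2L}$.

If $w_t+w_a\in B_Z$, then (F3) for the independent matrix $H'$ shows that decoding fails with probability at most $2^{-\lambda}$. The total error is at most $10\sqrt{n\delta}+n\delta\le11\sqrt{n\delta}$.

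### 2. Secrecy

Let $\mathcal C\cap\mathcal P=\emptyset$. We hand all non-participants and the string $\kappa$ to the adversary, so that $\mathcal H=\mathcal P$.

Up to the end of step 4, nothing the adversary sees depends on $T$ or on the participants' outcomes in $J$. Indeed, the links hide $T$, the samples are measured in $Z$ whatever $T$ is, and the participants' messages in step 4 are random or zero. We may therefore postpone these measurements, and the choice of $T$, until $c$ has been fixed.

The operators
$$\bar X_i=\prod_{t\in\mathcal P}X_{t,i},\qquad \bar Z_i=Z_{a,i}\qquad(i\in J)$$
are the Pauli operators of $N$ virtual qubits. Alice's verdict in step 5 depends on the quantum state only through the $\bar X_i$ with $i\in T$. Her raw key consists of the outcomes of the $\bar Z_i$ with $i\notin T$. The encrypted reports are uniform. We may thus trace out all other degrees of freedom of the participants.

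Let $\Pi'$ project on the $\bar X$-basis vectors with $\bar x+c\in B_X$. It commutes with the test. By (F1) with $q=p$, the accepted state has weight at most $2e^{-p\gamma^2L}$ outside $\Pi'$.

Inside $\Pi'$, fix $c$, $T$ and the test outcomes. At least $N-2pL$ virtual qubits remain, and they are supported on at most $2^{s_X-\lambda}$ vectors of the $\bar X$ basis. The matrix $(H';F)$ has $s_Z+\ell=N-2pL-s_X$ rows.

By Lemma 1 and (F2), the pair $(H'w_a,Fw_a)$ is uniform and independent of the adversary's system and of $H',F$, up to
$$2\sqrt{2e^{-p\gamma^2L}}+\tfrac12 2^{-\lambda/2}\le4\sqrt{n\delta}.\tag{C1}$$
The rest of step 6, including any abort, uses the raw key only through $H'w_a$. Secrecy therefore holds with error $24\sqrt{n\delta}$.

### 3. Anonymity

Replace the one or two explicit Parity calls by ideal ones. By Lemma 4, this costs at most $4\sqrt{n\delta}$.

In step 4, the honest sum is
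$$\Sigma=\kappa+\sum_{t\in\mathcal H\setminus\mathcal P}M'x_t .$$
Since $\kappa$ is uniform, we may instead draw $\Sigma$ uniformly and define $\kappa$ by this equation. Alice's string is then
$$c=\sum_{t\in\mathcal H\setminus\mathcal P}x_t+c_E,\qquad\text{where}\quad Gc_E=\Big(\sum_{t\in\mathcal C\setminus\mathcal P}y_t,\;o+\Sigma\Big).$$
The string that she tests in step 5 therefore equals
$$\xi+c_E|_{T\cap J}+\sum_{t\in\mathcal C\cap\mathcal P}(\text{report of }t),\qquad \xi=\sum_{t\in\mathcal H}x_t|_{T\cap J}.$$
This expression does not refer to the roles of the honest users.

In this form, the process that produces $(K,E)$ uses the unsampled honest outcomes only through $\xi$, $w_a$, and the broadcasts $Mx_t$ of the honest non-participants. Apply Lemma 3 with $U=\mathcal H\setminus\mathcal P$ and $T'=T\cap J$. It lets us replace those broadcasts by uniform strings at cost $2\sqrt{n\delta}$.

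Call the resulting process $\mathcal I_a$. In it, every honest user broadcasts a uniform $y_t$. In the fully-ACKA version, the honest roles enter $\mathcal I_a$ only through $w_a$. This proves (A2).

Next, exchange the qubits and the sample sets of two honest users $a$ and $a'$ in every block. The sample sets are independent and identically distributed. The adversary sees the honest samples only through $J$ and the verdict of Verify, which, like $\xi$, are symmetric in the honest users. The exchange therefore turns $\mathcal I_a$ into $\mathcal I_{a'}$. This proves (A3) for symmetric strategies.

Finally, let $\mathcal C\cap\mathcal P=\emptyset$. First use (C1) to replace $(H'w_a,Fw_a)$ by uniform strings, and then make the replacements above. The resulting process does not use $w_a$. In step 6, either all honest users broadcast uniform strings, or the ideal Parity receives a uniform sum. No dependence on the roles remains, which proves (A1).

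In every case the error is at most $(10+4+2+4)\sqrt{n\delta}$. This completes the proof of Theorem 1. ∎

## APPENDIX D: SECURITY PROOF OF PROTOCOL 2

There are $2b+3$ uses of Send. Replacing them by ideal links costs at most $5b\sqrt{n\delta}$, or twice that for secrecy. Lemma 3 still applies to each block. The announcement of $\sigma$ is an action of the adversary, and the samples already belong to $W$.

### 1. Correctness

The server could choose $\sigma$ so as to make different users decode differently. The comparison with the samples in step 5 prevents this.

**Lemma 5.** Consider the honest users who measure a given block entirely in $Z$. The probability that Verify accepts and their lists $\mathcal L_t$ are not all equal is at most
$$2^{-\lambda}+n^2\,2^{\lceil L/\lambda\rceil}e^{-p\gamma^2L}.$$

*Proof.* Put $j=\lceil L/\lambda\rceil$. If more than $2^j$ elements of $B_Z$ share a syndrome, then $j+2$ of them are affinely independent. A fixed tuple of this kind has a common syndrome with probability $2^{-s_Z(j+1)}$. The probability that any such tuple exists is at most
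$$|B_Z|^{j+2}\,2^{-s_Z(j+1)}\le2^{L-\lambda(j+1)}\le2^{-\lambda}.$$

Assume that none exists, and fix two of the users, $t$ and $t'$. Whatever $\sigma$ is, at most $2^j$ strings $u$ satisfy $Hu=\sigma$ and $u+z_t\in B_Z$.

These strings and $z_{t'}$ are independent of $S_{t'}$, because $\sigma$ is announced before the samples are collected. If $u+z_{t'}\notin B_Z$, then by (F1) $u$ passes the comparison with the sample of $t'$ with probability at most $e^{-p\gamma^2L}$.

Outside these events, every $u\in\mathcal L_t$ satisfies $u+z_{t'}\in B_Z$. The other conditions defining the lists are the same for all users, so $\mathcal L_t\subseteq\mathcal L_{t'}$. A union bound over the strings $u$ and the ordered pairs $(t,t')$ finishes the proof. ∎

Participants with equal lists have equal outputs, including the output $\emptyset$. A union bound over the $b$ blocks gives correctness.

### 2. Secrecy

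Hand all non-participants to the adversary. As in Appendix C, postpone the participants' unsampled measurements and the choice of $T$ until step 3 has ended. In each block, $c=y_0+\sum_{t\notin\mathcal P}y_t$ is then fixed.

In each block, choose a $k\times L$ matrix $\bar M$ supported in $J$ with $M\bar M^{\mathsf T}=I$. With $M_i$ and $\bar M_i$ denoting rows, the operators
$$\bar X_i=\prod_{t\in\mathcal P}X_t^{M_i},\qquad \bar Z_i=Z_a^{\bar M_i}\qquad(i=1,\dots,k)$$
are the Pauli operators of $k$ virtual qubits.

The observables $Z_a^v$ with $Mv=0$ commute with all of these. Let $g$ denote their outcomes. The rows of $\bar M$ and the kernel of $M$ together span all $L$-bit strings. Measuring $z_a$ is therefore equivalent to measuring $g$ and the $\bar Z$ outcomes $\bar z$.

The kernel of $M$ contains the rows of $H$ and all unit vectors outside $J$. So $g$ determines $Hz_a$ and the restriction of $z_a$ to every $S_t$.

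Write an element of Alice's list as $u=z_a+e$. The conditions on $e$ involve $z_a$ only through $Hz_a$ and these restrictions. Hence $g$ and the classical data determine whether the list has exactly one element, and they determine $e$ when it does. Given $g$ and these data, Alice's decoded string is an injective function of $\bar z$.

Call a block *bad* if its $\bar X$ outcomes satisfy $\bar x+c\notin MB_X$. Step 4 accepts exactly when no test block is bad. Let $\Pi'$ project on the $\bar X$-basis vectors with at most $\gamma b$ bad blocks. The accepted state has weight at most
$$2(1-p)^{\gamma b}\le2e^{-p\gamma b}$$
outside $\Pi'$.

Measure $g$ in the key blocks, which commutes with $\Pi'$, and give it to the adversary. Inside $\Pi'$, fix all classical data. At least $(1-2p)bk$ virtual qubits remain. To count the $\bar X$-basis vectors in their support, choose the set of bad blocks, then the values on those blocks, then the values on the others. This gives at most $2^d$ vectors, where
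$$d=b+\gamma bk+bLh(Q_X+\gamma).$$

By the choice of $\ell$, Lemma 1 and (F2) bound the secrecy error with ideal links by
$$2\sqrt{2e^{-p\gamma b}}+\tfrac12 2^{-\lambda/2}.$$
Adding the cost $10b\sqrt{n\delta}$ of the links gives the claim.

### 3. Anonymity

In a test block, put $\xi=\sum_{t\in\mathcal H}x_t$. The string that Alice tests equals
$$M\xi+y_0+\sum_{t\in\mathcal C\setminus\mathcal P}y_t+\sum_{t\in\mathcal C\cap\mathcal P}(\text{report of }t).$$
This does not refer to the honest roles.

Written this way, the process that produces $(K,E)$ uses the unsampled honest outcomes only through $\xi$ in test blocks, $z_a$ in key blocks, and the broadcasts of the honest non-participants. Apply Lemma 3 to each block in turn, with $U=\mathcal H\setminus\mathcal P$. Take $T'=J$ in test blocks and $T'=\emptyset$ in key blocks. At total cost $2b\sqrt{n\delta}$, every honest broadcast $y_t$ becomes uniform.

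The adversary's system now depends on the roles only through $\mathcal R\cap\mathcal C$. The key $K$ still depends on $a$, through $z_a$.

In this process, no $X$ outcome of an honest user in a key block is used. We may therefore measure all those qubits in $Z$. By Lemma 5, applied to each key block, Alice's lists can be replaced by those of the honest user with the smallest index. The resulting state of $(K,E)$ depends on the roles only through $\mathcal R\cap\mathcal C$.

The errors sum to at most the $\varepsilon$ of Theorem 2, which completes its proof. ∎

## APPENDIX E: ASYMPTOTIC RATES

Fix $n$, and fix thresholds slightly above the true error rates of the honest source. Set
$$p=\gamma=L^{-1/8},\qquad \lambda=\lceil\sqrt L\rceil,\qquad b=L .$$
Then $\varepsilon\to0$ in both theorems. In Theorem 2 this uses that $p\gamma^2L=L^{5/8}$ dominates $L/\lambda$.

The messages carried by Send and Collect have total length $o(L)$ per block. ID and these two sub-protocols therefore use a vanishing fraction of the network uses.

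It remains to check that honest runs succeed. By Chernoff bounds, the size conditions and the sampling tests of Verify and Protocol 1 fail with probability $e^{-\Omega(\sqrt L)}$ per block. The other honest failure events below obey the same bound.

*GHZ-Parity.* In an honest run, $J$ is independent of $H$. For any invertible matrix $A$ acting on the coordinates in $J$, the map $(H,M)\mapsto(HA^{-\mathsf T},MA)$ preserves the joint distribution. So $M$ is uniform among the rank-$k$ matrices supported in $J$.

Consequently $M_1$ annihilates a fixed nonzero string supported in $J$ with probability at most $2^{-s_X}$. The string $\sum_tx_t$ lies in $B_X$ with high probability, and it is then decoded correctly except with probability $2^{-\lambda}$. The output is $\sum_tv_t$, and $(k-s_X)/L\to r$. This gives the cost $1/(\eta^nr)$ per bit.

*Protocol 1.* The key has $(r-o(1))L$ bits. It takes on average $L/\eta^n$ network uses for the main block, plus one Parity call (ACKA) or two (fully-ACKA) of $s_Z=(h(Q_Z)+o(1))L$ bits each. This gives Eqs. (1) and (2).

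*Protocol 2.* In a key block, the joint distribution of $\sigma$, the samples and the participants' outcomes is the same as if the server had measured its whole string $z_0$. With high probability $z_0$ belongs to every participant's list, and by (F3) it is the only element.

In a test block, the tested observables $\prod_{t=0}^nX_t^{M_i}$ commute with the server's syndrome measurement and with the samples. Their outcomes are therefore $Me$, where $e$ is the $X$-parity error string of the source on $J$. With high probability $e\in B_X$.

A union bound over the $b$ blocks shows that the abort probability vanishes. Since $\ell/(bL)\to r$, Eq. (3) follows.

Letting the thresholds tend to the true error rates completes the derivation.
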